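\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\title{Reality and rigidity of complex $\vee$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the hyperplane arrangement of every irreducible complex $\vee$-system of rank at least three is real and projectively rigid. It is simplicial if the rank is three, and in any rank if there are no isotropic subsystems. Only finitely many arrangements occur in rank three. We also show that, under a non-degeneracy condition, an oriented $\vee$-system is determined by its arrangement and weights, and that it admits an invariant Hermitian form whenever the weights are real. No positivity is assumed.
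\end{abstract}

\section{Introduction}

Veselov introduced $\vee$-systems in \cite{Ves} to describe the solutions of the WDVV equations of the form
\[
\mathcal F(x)=\sum_{\alpha\in\A}\alpha(x)^2\log\alpha(x),
\]
where $\A$ is a finite set of pairwise non-collinear covectors on $V\cong\C^N$. Suppose that the \emph{canonical form} $(x,y)=\sum_{\alpha\in\A}\alpha(x)\alpha(y)$ is non-degenerate, and let $\alpha^\vee\in V$ be the vector dual to $\alpha$. Then $\A$ is a \emph{$\vee$-system} if
\[
\sum_{\beta\in\A\cap\pi}\gamma(\beta^\vee)\beta\in\C\gamma
\]
for every $\gamma\in\A$ and every two-dimensional subspace $\pi\ni\gamma$. It is \emph{irreducible} if it does not lie in the union of two complementary proper subspaces. The numbers $w_\alpha=\alpha(\alpha^\vee)$ will be called its \emph{weights}.

Examples include Coxeter root systems, which appear in Dubrovin's almost duality \cite{Dub}, their restrictions \cite{FV1}, the classical families of \cite{CV}, and the deformed root systems of Lie superalgebras \cite{SeV,FV2}. In these families the weights can be negative, zero or non-real, and the canonical form can degenerate on the span of a subsystem. In dimension two the $\vee$-conditions are empty. In higher dimensions the main problem is to determine which arrangements of hyperplanes $\Pi_\alpha=\ker\alpha$ can occur. Feigin and Veselov observed that all the known ones are restrictions of Coxeter arrangements, and they conjectured that the arrangement is always free \cite{FV3}. Schreiber and Veselov checked case by case that the known three-dimensional examples are projectively rigid \cite{SV}.

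General results were recently obtained by de Borbon, Panov and Veselov \cite{BPV} for \emph{Euclidean} $\vee$-systems, that is, those consisting of real covectors. They proved that such a system is determined by its arrangement and weights and that the arrangement is simplicial, and they classified the three-dimensional systems with at most $27$ covectors. Their arguments depend on the positivity of the canonical form, and the complex case was left open. A priori the arrangement of a complex $\vee$-system need not have a real form at all.

Alkadhem and Feigin \cite{AF} removed the metric from the definition. In their \emph{oriented $\vee$-systems} the vectors $\alpha^\vee$ are replaced by independent vectors $a_\alpha$, and the weights are $w_\alpha=\alpha(a_\alpha)$. This class contains the complex $\vee$-systems as well as the Dunkl systems of Couwenberg, Heckman and Looijenga \cite{CHL}, for which the operators $\alpha\otimes a_\alpha$ are self-adjoint with respect to a Hermitian metric.

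In this paper we study complex $\vee$-systems through their deformations inside this larger class. The main result is the following. Isotropic subsystems are defined in Section~\ref{sec:simplicial}.

\begin{theorem}\label{main}
Let $\A$ be an irreducible $\vee$-system in a complex space of dimension $N\ge3$.
\begin{enumerate}
\item The arrangement of $\A$ is real. More precisely, in suitable coordinates all its hyperplanes are defined over a totally real number field.
\item The arrangement is projectively rigid. Together with the weights it determines $\A$ up to signs and a common factor.
\item If $N=3$, or if $\A$ has no isotropic subsystems, then the arrangement is simplicial.
\item For $N=3$ only finitely many arrangements occur, up to linear equivalence.
\end{enumerate}
\end{theorem}

Here an arrangement is \emph{projectively rigid} if every nearby arrangement with the same incidences in codimension two is linearly equivalent to it. In the situation of (3) the complement of the arrangement is a $K(\pi,1)$ space by Deligne's theorem \cite{Del}.

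The same method shows that for oriented $\vee$-systems a Hermitian form, possibly indefinite, is present without being assumed.

\begin{theorem}\label{main2}
Consider an oriented $\vee$-system in dimension $N\ge3$ such that the operators $\alpha\otimes a_\alpha$ act irreducibly on $V$. Suppose that the sum of all weights is non-zero, and so is the sum of the weights in every plane containing at least three covectors.
\begin{enumerate}
\item The arrangement is projectively rigid, and the vectors $a_\alpha$ are determined by the covectors and the weights.
\item If the weights are real, then all the operators $\alpha\otimes a_\alpha$ are self-adjoint with respect to a non-degenerate Hermitian form.
\item For arbitrary weights, the system belongs to a linear family with the same covectors in which the systems described in \textup{(2)} are Zariski dense.
\end{enumerate}
\end{theorem}

The central step is to prove that the associated flat connection is rigid. Hirzebruch's inequality for line arrangements shows that it has no deformations which fix the hyperplanes and the weights. Deformations which move the hyperplanes are then shown to be Schlesinger flows, so they form an isotropic space, and this space vanishes by the hard Lefschetz theorem. After passing to real weights, Simpson's argument for rigid local systems \cite{Sim92} gives a Hermitian form. Together with the canonical form it defines a real structure. Simpliciality comes from a relation between Chern classes on the quintic del Pezzo threefold.

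We do not obtain an explicit list of arrangements, and we do not prove the freeness conjecture. For $N\ge4$ we also do not prove simpliciality in the presence of isotropic subsystems. All the other assertions of Theorem~\ref{main} allow them.

\section{Oriented $\vee$-systems and their weights}

Let $\A\subset V^*$ be a finite set of non-zero, pairwise non-collinear covectors, and let $\Phi\colon\alpha\mapsto a_\alpha$ be a map from $\A$ to $V\setminus\{0\}$. By a \emph{plane} we mean a two-dimensional subspace $\pi\subset V^*$ spanned by elements of $\A$. We write $X_\pi\subset V$ for its annihilator and put $m_\pi=|\A\cap\pi|$. The plane is \emph{multiple} if $m_\pi\ge3$. Sums over $\beta\in\pi$ are taken over $\A\cap\pi$. Define
\[
t_\alpha=\alpha\otimes a_\alpha\in\End V,\qquad T_\pi=\sum_{\beta\in\pi}t_\beta,\qquad T=\sum_{\alpha\in\A}t_\alpha .
\]

Following \cite{AF}, the pair $(\A,\Phi)$ is an \emph{oriented $\vee$-system} if for every plane $\pi$ and every $\gamma\in\A\cap\pi$ there is $\lambda_{\gamma,\pi}\in\C$ with
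\begin{equation}\label{vee}
\gamma\circ T_\pi=\lambda_{\gamma,\pi}\gamma,\qquad T_\pi a_\gamma=\lambda_{\gamma,\pi}a_\gamma .
\end{equation}
Equivalently, $[t_\gamma,T_\pi]=0$. If $\A\cap\pi=\{\beta,\gamma\}$, this means that $\beta(a_\gamma)=\gamma(a_\beta)=0$. If $\pi$ is multiple, then $T_\pi$ acts on $V/X_\pi$ by the scalar
\[
\lambda_\pi=\lambda_{\gamma,\pi}=\frac12\sum_{\beta\in\pi}w_\beta .
\]
On $V_\Sigma=V\setminus\bigcup\Pi_\alpha$ consider the one-form $\Omega$ and its values $\mathcal C_u(x)$ on vectors $u\in V$:
\[
\Omega=\sum_{\alpha\in\A}t_\alpha\,d\log\alpha,\qquad
\mathcal C_u(x)=\sum_{\alpha\in\A}\frac{\alpha(u)}{\alpha(x)}\,t_\alpha .
\]
Conditions \eqref{vee} are equivalent to $\Omega\wedge\Omega=0$, and also to the associativity of the commutative product $u*v=\mathcal C_u(x)v$ (see \cite{Koh,AF}).

We call the system \emph{simple} if the operators $t_\alpha$ have no common invariant subspace other than $0$ and $V$. Since $T$ commutes with all $t_\alpha$, we then have $T=\lambda\Id$ with $\lambda=\frac1N\sum w_\alpha$. The system is \emph{unital} if $T=\lambda\Id$ with $\lambda\ne0$.

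A $\vee$-system is an oriented $\vee$-system with $a_\alpha=\alpha^\vee$ and $T=\Id$. If it is irreducible, then it is simple. Indeed, if $U$ is an invariant subspace, then every $\alpha^\vee$ lies in $U$ or in $U^\perp$. These vectors span $V$, so $V=U\oplus U^\perp$.

Let $\mathcal L$ be the linear space of all families $(v_\alpha)_{\alpha\in\A}$ of vectors satisfying the first condition in \eqref{vee}, that is,
\[
\sum_{\beta\in\pi}\gamma(v_\beta)\beta\in\C\gamma\qquad\text{for all planes }\pi\text{ and all }\gamma\in\A\cap\pi .
\]
We will use Hirzebruch's inequality \cite{Hir} in the following form. If $k$ lines in $\C\mathbb P^2$ have no point lying on $k-2$ or more of them, then the numbers $n_2$, $n_3$ of double and triple points satisfy $n_2+n_3\ge k$.

\begin{proposition}\label{unique}
Let $(\A,\Phi)$ be a simple oriented $\vee$-system with $N\ge3$. Then the map $\mathcal L\to\C^{\A}$, $(v_\alpha)\mapsto(\alpha(v_\alpha))$, is injective.
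\end{proposition}

\begin{proof}
Let $(v_\alpha)$ be in the kernel. For every plane $\pi$ the operator $\sum_{\beta\in\pi}\beta\otimes v_\beta$ vanishes on $V/X_\pi$: this is immediate if $m_\pi=2$, and otherwise the operator is scalar and traceless. Since $\beta(v_\beta)=0$, an area form on $V/X_\pi$ identifies the summands with multiples of the squares $\beta^2$. Any three of these squares are linearly independent. Therefore
\begin{equation}\label{four}
S_\pi=\{\beta\in\A\cap\pi\colon v_\beta\notin X_\pi\}\quad\text{is empty or has at least four elements.}
\end{equation}

Suppose that some $v_\alpha\ne0$. As $\A$ spans $V^*$, there is a plane $\pi$ with $S_\pi\ne\varnothing$. The non-zero subspace $X_\pi$ is not invariant, so $\gamma(a_\beta)\ne0$ for some $\gamma\in\A\cap\pi$ and $\beta\in\A\setminus\pi$. Thus the plane $\pi'=\langle\beta,\gamma\rangle$ is multiple. Let $L$ be the annihilator of $\pi+\pi'$. We regard $\B=\A\cap(\pi+\pi')$ as an arrangement of lines in $\mathbb P(V/L)$, and we put
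\[
S=\{\alpha\in\B\colon v_\alpha\notin L\}.
\]
For $\alpha\in S$ the vector $v_\alpha$ defines a point on the line $\alpha$. By \eqref{four}, every other intersection point of $\B$ on this line lies on at least four lines of $S$. In particular, the arrangement $S$ satisfies
\begin{equation}\label{few}
2n_2+3n_3\le|S| .
\end{equation}

The point $p$ corresponding to $\pi$ lies on at least four lines of $S$. A line in $S_\pi\setminus\{\gamma\}$ meets the lines of $(\A\cap\pi')\setminus\{\gamma\}$ in at least two points different from $p$, and one of these also lies on at least four lines of $S$. Hence every point misses at least three lines of $S$, and \eqref{few} contradicts Hirzebruch's inequality.
\end{proof}

\section{Planes of weight zero}

Multiple planes with $\lambda_\pi=0$ occur in known $\vee$-systems, and they need a separate treatment. Let $r_\pi$ be the dimension of the span of the vectors $a_\beta$, $\beta\in\A\cap\pi$, in $V/X_\pi$. If $\lambda_\pi=0$, then these vectors satisfy the two-dimensional space of relations
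\begin{equation}\label{relations}
\sum_{\beta\in\pi}\beta(y)a_\beta\in X_\pi,\qquad y\in V,
\end{equation}
so $m_\pi\ge r_\pi+2$.

\begin{definition}
An oriented $\vee$-system is \emph{admissible} if it is simple and unital, $N\ge3$, and $m_\pi=r_\pi+2$ for every multiple plane with $\lambda_\pi=0$.
\end{definition}

The systems in Theorem~\ref{main2} are admissible. We now show that so are the systems in Theorem~\ref{main}.

\begin{lemma}\label{semisimple}
If $T=\Id$, then $\mathcal C_v(x)$ has distinct eigenvalues for generic $x$ and $v$.
\end{lemma}

\begin{proof}
Let $Q=\prod_{\alpha\in\A}\alpha$. Since the operators $t_\alpha$ have rank one,
\[
P(\mu,x,v)=Q(x)\det(\mu-\mathcal C_v(x))
\]
is a polynomial. It is homogeneous for the grading $\deg x=1$, $\deg\mu=-1$, $\deg v=0$. If the statement fails, then $R^2$ divides $P$ for a polynomial $R$ of degree $k>0$ in $\mu$. The leading coefficient of $R$ in $\mu$ is constant because $Q$ is square-free. As $R$ is homogeneous, it is then proportional to $\mu^k$. This is impossible, since $P(0,x,x)=\pm Q(x)$.
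\end{proof}

\begin{proposition}\label{zero}
Let $\pi$ be a multiple plane of a $\vee$-system, and let $\lambda_\pi=0$. Then either $m_\pi=3$ and $r_\pi=1$, or $m_\pi=4$, $r_\pi=2$ and $T_\pi=0$. In particular, every irreducible $\vee$-system with $N\ge3$ is admissible.
\end{proposition}

\begin{proof}
Write $X=X_\pi$ and $m=m_\pi$. The vectors $\beta^\vee$, $\beta\in\A\cap\pi$, span $\pi^\vee=X^\perp$, and $r_\pi$ is the rank of the canonical form on $\pi^\vee$. Fix a generic point $x_0\in X$ and define
\[
K_y=\sum_{\alpha\in\A\setminus\pi}\frac{\alpha(y)}{\alpha(x_0)}\,t_\alpha,\qquad y\in V .
\]
The expression $(K_yy',y'')$ is symmetric in its three arguments.

For $v\in X$ the operator $\mathcal C_v(x)$ is regular at $x_0$, with value $K_v$. Taking residues in $[\mathcal C_v,\mathcal C_u]=0$ we see that $K_v$ commutes with $t_\beta$ for $\beta\in\A\cap\pi$. As $m\ge3$, it acts on $\pi^\vee$ by a scalar $\chi(v)$, and it preserves $X$. Since $K_{x_0}=\Id-T_\pi$, we have $\chi(x_0)=1$. The product $v*v'=K_vv'$ on $X$ is that of the restricted system of \cite[Section 6]{AF}, and it has the identity $x_0$. By Lemma~\ref{semisimple} applied to this system, some $K_v|_X$ has distinct eigenvalues. In particular, the algebra $(X,*)$ has no non-zero nilpotents.

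Next we expand the associativity relation
\begin{equation}\label{assoc}
\mathcal C_y(x)^2=\mathcal C_z(x),\qquad z=\mathcal C_y(x)y,\qquad x=x_0+sy,
\end{equation}
in powers of $s$. We have $T_\pi V\subset X$ and
\[
\mathcal C_y(x)=s^{-1}T_\pi+K_y+O(s),\qquad z=s^{-1}T_\pi y+z_0(y)+sz_1(y)+\dots,
\]
where $z_j$ is a homogeneous polynomial of degree $j+2$ and $z_0(y)=K_yy$. The covectors in $\pi$ contribute
\begin{equation}\label{sing}
\sum_{j\ge0}s^{j-1}\sum_{\beta\in\pi}\frac{\beta(z_j(y))}{\beta(y)}\,t_\beta
\end{equation}
to $\mathcal C_z(x)$. All the other terms of \eqref{assoc} have coefficients polynomial in $y$. Hence $\beta(z_j(y))=0$ whenever $\beta(y)=0$. The determinant of the pair $y,z_j(y)$ in $V/X$ is therefore a polynomial of degree $j+3$ vanishing on $m$ hyperplanes. We conclude that
\begin{equation}\label{radial}
z_j(y)\in\C y+X\quad\text{for all }y\notin X,\qquad\text{provided that }m>j+3 .
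\end{equation}

\medskip\noindent
Case 1. Let $r_\pi=0$. Then $\pi^\vee\subset X$, so every $K_v|_X$ has a repeated eigenvalue. This is impossible.

\medskip\noindent
Case 2. Let $r_\pi=1$, and let $e$ span $\pi^\vee\cap X$. Since $e*e=\chi(e)e$, we have $\chi(e)\ne0$. Take $y\in\pi^\vee$ with $(y,y)\ne0$. Then $(K_yy,e)=\chi(e)(y,y)\ne0$, while $e$ is orthogonal to $\C y+X$. By \eqref{radial} we get $m=3$.

\medskip\noindent
Case 3. Let $r_\pi=2$. Then $m\ge4$, $V=X\oplus\pi^\vee$ and $T_\pi=0$. Suppose that $m\ge5$. By \eqref{radial}, the terms with $j=0,1$ in \eqref{sing} are multiples of $T_\pi$, so they vanish. The constant term of \eqref{assoc} gives
\begin{equation}\label{square}
K_y^2=K_{z_0(y)} .
\end{equation}
It also follows from \eqref{radial} that the cubic form $(K_yy,y)$ on $\pi^\vee$ is invariant under rotations, so it is zero. Hence $K_yy'=(y,y')h$ for $y,y'\in\pi^\vee$, where $h\in X$ is the non-zero vector dual to $\chi$. For an orthonormal basis $y,y'$ of $\pi^\vee$, relation \eqref{square} reads $K_y^2=K_h$. Applying it to $y'$ we find $\chi(h)=0$. Then $K_yh=\chi(h)y=0$, so $h*h=K_y^2h=0$. This contradiction shows that $m=4$.
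\end{proof}

\section{Rigidity}\label{sec:rigid}

In this section $(\A,\Phi)$ is an admissible oriented $\vee$-system with $T=\lambda\Id$. Let $\rho_\kappa$ be the monodromy representation of the flat connection $d-\kappa\Omega$ on $V_\Sigma$, and let $\mu_\alpha$ be a meridian around $\Pi_\alpha$. Then
\begin{equation}\label{meridian}
\rho_\kappa(\mu_\alpha)=\Id+2\pi i\kappa\,t_\alpha+O(\kappa^2),
\end{equation}
and for small $\kappa$ this operator is conjugate to $\exp(2\pi i\kappa t_\alpha)$. The operators $t_\alpha$ generate $\End V$ by Burnside's theorem, so $\rho_\kappa$ is irreducible for small $\kappa\ne0$.

Let $Z$ be the space of families $\delta=(\delta_\alpha)$ of the form $\delta_\alpha=[g_\alpha,t_\alpha]$, $g_\alpha\in\End V$, such that the form $\eta=\sum\delta_\alpha\,d\log\alpha$ satisfies $\Omega\wedge\eta+\eta\wedge\Omega=0$. With $\delta_\pi=\sum_{\beta\in\pi}\delta_\beta$, this equation is equivalent to the linearized $\vee$-conditions
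\begin{equation}\label{linear}
[\delta_\gamma,T_\pi]+[t_\gamma,\delta_\pi]=0,\qquad\gamma\in\A\cap\pi .
\end{equation}
Summing over the planes containing $\gamma$, we see that $\sum\delta_\alpha$ commutes with $t_\gamma$. It is thus scalar and traceless, so $\sum\delta_\alpha=0$. Let $Z_0\subset Z$ consist of the families $([g,t_\alpha])$ with a single $g$. Define
\[
\omega(\delta,\delta')=\sum_{\alpha\in\A}\tr(g_\alpha\delta'_\alpha),
\]
which does not depend on the choice of the operators $g_\alpha$.

\begin{proposition}\label{lefschetz}
For small $\kappa\ne0$, the space $Z/Z_0$ is isomorphic to the space of classes in $H^1(V_\Sigma,\End\rho_\kappa)$ which vanish on all the meridians $\mu_\alpha$. The form $\omega$ is non-degenerate on $Z/Z_0$.
\end{proposition}

\begin{proof}
Put $\mathbb W=\End\rho_\kappa$, and regard $V_\Sigma$ as the complement of an arrangement in $\mathbb P^N$. For small $\kappa$ no sum of residues of the connection on $\mathbb W$ has a non-zero integer eigenvalue. By \cite{ESV,STV}, the cohomology of $\mathbb W$ is then computed by the forms with constant coefficients in the algebra generated by the forms $d\log\alpha$. The restriction of the class of $\eta$ to $\mu_\alpha$ is the class of its residue $\delta_\alpha$ in the cokernel of $\operatorname{ad}t_\alpha$. This proves the first statement.

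Since $\sum\delta_\alpha=0$, these classes vanish also on the meridian at infinity. The classes vanishing on all meridians form the intersection cohomology group $IH^1(\mathbb P^N,\mathbb W)$, because strata of codimension at least two impose no condition in degree one.

The local system $\mathbb W$ is semisimple, and it is self-dual by the trace form. We use the hard Lefschetz theorem for semisimple local systems, due to Sabbah and Mochizuki \cite{Sab,Moc}. It states that the $(N-1)$-st power of the hyperplane class maps $IH^1(\mathbb P^N,\mathbb W)$ isomorphically onto $IH^{2N-1}(\mathbb P^N,\mathbb W)$. By Poincar\'e duality, the intersection pairing of the restrictions to a generic line is therefore non-degenerate on $IH^1(\mathbb P^N,\mathbb W)$.

On the line this pairing is, up to sign, $2\pi i\sum_\alpha\Res\tr(f_\alpha\eta')$. Here $f_\alpha$ is a holomorphic solution of $df-\kappa[\Omega,f]=\eta$ near the point of intersection with $\Pi_\alpha$. Its value at that point satisfies $\kappa[f_\alpha,t_\alpha]=\delta_\alpha$. Hence the pairing is a non-zero multiple of $\omega$.
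\end{proof}

Let $\mathcal R$ be the scheme of families of covectors indexed by $\A$ in which the members indexed by each $\A\cap\pi$ have rank at most two. Its tangent space at $\A$ is the space $\mathcal D$ of families $\xi=(\xi_\alpha)$, $\xi_\alpha\in V^*$, with the following property: for every plane $\pi$ there is $g_\pi\in\End V$ such that
\[
\xi_\beta-\beta\circ g_\pi\in\pi\qquad\text{for all }\beta\in\A\cap\pi .
\]
The next lemma lifts such a deformation to an element of $Z$. Its restriction to a line is the Schlesinger flow.

\begin{lemma}\label{schlesinger}
For $\xi\in\mathcal D$ put $F_\xi=\sum_\beta\frac{\xi_\beta(x)}{\beta(x)}t_\beta$ and $g_\xi=\sum_\beta\xi_\beta\otimes a_\beta$. Then
\[
[F_\xi,\Omega]=\sum_{\alpha\in\A}\sigma_\alpha(\xi)\,d\log\alpha
\]
for some $\sigma(\xi)\in Z$, and
\begin{equation}\label{sigma}
\sigma_\alpha(\xi)x=\bigl(\lambda\xi_\alpha(x)-\alpha(g_\xi x)\bigr)a_\alpha,\qquad x\in\Pi_\alpha .
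\end{equation}
Moreover, $\omega(\sigma(\xi),\sigma(\xi'))=0$ for all $\xi,\xi'\in\mathcal D$.
\end{lemma}

\begin{proof}
The commutator $[F_\xi,\Omega]$ is the sum over all planes of the forms
\[
\sum_{\alpha,\beta\in\pi}\frac{\xi_\beta(x)}{\beta(x)}\,[t_\beta,t_\alpha]\,d\log\alpha .
\]
Such a form vanishes when $\xi_\beta=\beta\circ g_\pi$, because the operators $\mathcal C_u(x)$ of the subsystem $\A\cap\pi$ commute. So we may assume that $\xi_\beta\in\pi$. The form is then defined on $V/X_\pi$ and invariant under dilations. It vanishes on the Euler field since $[t_\beta,T_\pi]=0$. Thus it descends to $\mathbb P(V/X_\pi)$, where its poles are simple. Hence it is a combination of the forms $d\log\alpha$ with constant coefficients.

Let $x\in\Pi_\alpha$ be generic and let $\alpha(u)=1$. Computing the residue along the line $x+\C u$ we obtain
\begin{equation}\label{Psi}
\sigma_\alpha(\xi)=[\Psi_\alpha,t_\alpha],\qquad
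\Psi_\alpha=\sum_{\beta\ne\alpha}\frac{\xi_\beta(x)-\xi_\alpha(x)\beta(u)}{\beta(x)}\,t_\beta .
\end{equation}
For $\eta=[F_\xi,\Omega]$ we have $\Omega\wedge\eta+\eta\wedge\Omega=[F_\xi,\Omega\wedge\Omega]=0$, so $\sigma(\xi)\in Z$. Furthermore, $\sigma_\alpha(\xi)x=-\alpha(\Psi_\alpha x)a_\alpha$ and $\Psi_\alpha x=g_\xi x-\xi_\alpha(x)Tu$. This gives \eqref{sigma}.

For the last statement take a generic line $x=p+zu$. Rescale the covectors, keeping $t_\alpha$ and $\xi_\alpha/\alpha$ fixed, so that $\alpha=z-z_\alpha$ on this line. Adding multiples of $\alpha$ to $\xi_\alpha$ changes $F_\xi$ by a constant, and hence $\sigma(\xi)$ by an element of $Z_0$. So we may assume that $\xi_\alpha$ takes a constant value $c_\alpha$ on the line. Write $\Omega=\Omega(z)dz$ there. For $\delta'\in Z$ with the form $\eta'(z)dz$, formula \eqref{Psi} gives
\[
\omega(\sigma(\xi),\delta')=\sum_{\alpha\ne\beta}\frac{c_\beta-c_\alpha}{z_\alpha-z_\beta}\tr(t_\beta\delta'_\alpha)
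=-\sum_\alpha c_\alpha\Res_{z=z_\alpha}\tr\bigl(\Omega(z)\eta'(z)\bigr)dz .
\]
If $\eta'=[F_{\xi'},\Omega]$, then the last trace vanishes identically.
\end{proof}

\begin{theorem}\label{rigid}
For an admissible oriented $\vee$-system we have $Z=Z_0$, and the orbit of $\A$ under $GL(V)\times(\C^\times)^{\A}$ is open in $\mathcal R$. In particular, the arrangement is projectively rigid.
\end{theorem}

\begin{proof}
Let $\delta\in Z$ and put $\xi_\alpha=-\alpha\circ g_\alpha$, so that $\delta_\alpha x=\xi_\alpha(x)a_\alpha$ for $x\in\Pi_\alpha$. We first check that $\xi\in\mathcal D$. It is enough to find, for every multiple plane $\pi$ and $x\in X_\pi$, a vector $y$ such that $\xi_\beta(x)=\beta(y)$ for all $\beta\in\A\cap\pi$. Applying \eqref{linear} to $x$ we get
\[
\lambda_\pi\xi_\gamma(x)=\gamma(z),\qquad z=\sum_{\beta\in\pi}\xi_\beta(x)a_\beta .
\]
If $\lambda_\pi\ne0$, take $y=z/\lambda_\pi$. If $\lambda_\pi=0$, then $z\in X_\pi$. By admissibility every relation between the vectors $a_\beta$ modulo $X_\pi$ has the form \eqref{relations}, which gives $y$.

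Now consider the element of $Z$ given by
\[
\delta'_\alpha=\delta_\alpha-\lambda^{-1}\sigma_\alpha(\xi)+\lambda^{-1}[g_\xi,t_\alpha].
\]
By \eqref{sigma}, the traceless operator $\delta'_\alpha$ vanishes on $\Pi_\alpha$. Thus $\delta'_\alpha=\alpha\otimes v_\alpha$ with $\alpha(v_\alpha)=0$. Applying \eqref{linear} for $\delta'$ to $x\in\Pi_\gamma$ we find $\gamma(\delta'_\pi x)=0$. This says that $(v_\alpha)\in\mathcal L$, so $\delta'=0$ by Proposition~\ref{unique}.

We have shown that $Z=\sigma(\mathcal D)+Z_0$. By Lemma~\ref{schlesinger} the form $\omega$ vanishes on $Z/Z_0$, and Proposition~\ref{lefschetz} gives $Z=Z_0$.

Finally, for any $\xi\in\mathcal D$ we have $\sigma(\xi)\in Z_0$. By \eqref{sigma} there is $g\in\End V$ with $\xi_\alpha-\alpha\circ g\in\C\alpha$ for all $\alpha$. So the orbit has the same tangent space as $\mathcal R$, and therefore it is open.
\end{proof}

Proposition~\ref{unique} and Theorem~\ref{rigid} prove Theorem~\ref{main2}(1). They also prove Theorem~\ref{main}(2). Indeed, the operators $t_\alpha$ determine the canonical form up to a factor by Schur's lemma, and hence they determine the tensors $\alpha\otimes\alpha$ up to a common factor.

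\section{Hermitian forms and real structures}

We start with real weights. The argument is that of Simpson \cite{Sim90,Sim92}, followed by the limit $\kappa\to0$.

\begin{proposition}\label{hermitian}
If an admissible oriented $\vee$-system has real weights, then all $t_\alpha$ are self-adjoint with respect to a non-degenerate Hermitian form on $V$.
\end{proposition}

\begin{proof}
Let $\kappa\ne0$ be small and real. By \cite{JZ,Moc}, an irreducible local system on a smooth quasi-projective variety has a tame pure imaginary pluri-harmonic metric. For this metric write the connection of $\rho_\kappa$ as $D+\theta+\theta^\dagger$, where $D$ is unitary and $\theta$ is the Higgs field. For $|s|=1$ the connection $D+s\theta+s^{-1}\theta^\dagger$ is flat. Its monodromy $\rho^{(s)}$ depends analytically on $s$, and $\rho^{(-1)}$ is the conjugate dual of $\rho^{(1)}=\rho_\kappa$.

Restrict to a generic line and use the description of local monodromy in \cite[p.~720]{Sim90}. The pure imaginary condition means that the filtration of the local system is trivial. The eigenvalues of $\rho_\kappa(\mu_\alpha)$ have modulus one, so the graded residue of $\theta$ is nilpotent. Multiplication by $s$ preserves its conjugacy class and the parabolic weights of the Higgs bundle. Hence $\rho^{(s)}(\mu_\alpha)$ is conjugate to $\rho_\kappa(\mu_\alpha)$.

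By Proposition~\ref{lefschetz} and Theorem~\ref{rigid}, the conjugacy class of $\rho_\kappa$ is open among the representations with these local monodromies. So the character of $\rho^{(s)}$ is constant near $s=1$, and then for all $s$ by analyticity. In particular, $\rho_\kappa$ is isomorphic to its conjugate dual. It therefore preserves a non-zero Hermitian form $h_\kappa$.

Normalize $h_\kappa$ to have norm one, and let $h$ be a limit point as $\kappa\to0$. By \eqref{meridian} all $t_\alpha$ are self-adjoint for $h$. The kernel of $h$ is an invariant subspace, so it is zero.
\end{proof}

To treat complex weights, let $\mathfrak w\subset\C^{\A}$ be the smallest subspace defined over $\mathbb Q$ which contains $w=(w_\alpha)$.

\begin{proposition}\label{family}
Let $(\A,\Phi)$ be admissible. There are vectors $a_\alpha(b)$ depending linearly on $b\in\mathfrak w$, with $a_\alpha(w)=a_\alpha$ and $\alpha(a_\alpha(b))=b_\alpha$, which form an admissible oriented $\vee$-system for all $b$ in a Zariski open neighbourhood of $w$. If we start with a $\vee$-system, then for all these $b$ the operators $\alpha\otimes a_\alpha(b)$ are self-adjoint with respect to a non-degenerate symmetric bilinear form.
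\end{proposition}

\begin{proof}
Let $\Gamma=\pi_1(V_\Sigma)$. We need two facts about flat connections $d-\sum s_\alpha\,d\log\alpha$ with small constant residues $s_\alpha$.

First, every representation of $\Gamma$ close to the trivial one is the monodromy of such a connection, which depends analytically on the representation \cite{Hain}. The connection is unique, because the map from the residues to the monodromies of the meridians on a line has invertible differential at zero.

Second, let $\Gamma_\pi\subset\Gamma$ be the image of the local fundamental group at a generic point of $X_\pi$. Then
\begin{equation}\label{invariants}
\dim V^{\Gamma_\pi}=\dim\bigcap_{\beta\in\A\cap\pi}\ker s_\beta .
\end{equation}
Indeed, near this point the connection is non-resonant, so it is holomorphically equivalent to $d-\sum_{\beta\in\pi}s_\beta\,d\log\beta$ (see \cite{Tak} and \cite[Section 2]{dBP}). As the residues are small, single-valued flat sections of the latter connection are holomorphic. Differentiation along the Euler field of $V/X_\pi$ then shows that they are constant.

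Let $Y\subset\operatorname{Hom}(\Gamma,GL(V))$ be the Zariski closure of the set of all conjugates of $\rho_\kappa$, $\kappa\in\C$. It is irreducible. The closed conditions
\begin{equation}\label{closed}
\operatorname{rank}(\rho(\mu_\alpha)-\Id)\le1,\qquad\dim V^{\rho(\Gamma_\pi)}\ge N-2
\end{equation}
hold for $\rho_\kappa$ with small $\kappa$, and hence on $Y$. The map $\rho\mapsto(\det\rho(\mu_\alpha))$ sends $\rho_\kappa$ to $(e^{2\pi i\kappa w_\alpha})$. It is therefore a dominant map from $Y$ to the subtorus with Lie algebra $\mathfrak w$. The smooth points of $Y$ at which it is a submersion form a dense Zariski open set invariant under conjugation. This set contains $\rho_\kappa$ for some arbitrarily small $\kappa\ne0$.

Choose a local section through such a point and apply the first fact. We get flat connections $d-\kappa\sum t_\alpha(b)\,d\log\alpha$ for $b$ in a neighbourhood $U$ of $w$ in $\mathfrak w$, with $t_\alpha(w)=t_\alpha$ and $\tr t_\alpha(b)=b_\alpha$. By \eqref{invariants} and \eqref{closed}, the operators $t_\alpha(b)$ have rank one and their kernels define a point of $\mathcal R$. By Theorem~\ref{rigid}, after shrinking $U$ and conjugating we may assume that $t_\alpha(b)=\alpha\otimes a_\alpha(b)$.

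Thus the image of the injective linear map of Proposition~\ref{unique} contains $U$, and hence $\mathfrak w$. Its inverse extends $a_\alpha(b)$ linearly to $\mathfrak w$. The relations $[t_\gamma(b),T_\pi(b)]=0$ hold on $U$, so they hold identically. The conditions $a_\alpha(b)\ne0$, simplicity and unitality are Zariski open. So is the condition that $\lambda_\pi\ne0$ or $r_\pi\ge m_\pi-2$. This proves the first statement.

For a $\vee$-system the dual of $\rho_\kappa$ is $\rho_{-\kappa}$, so \eqref{closed} holds also for the duals of all representations in $Y$. The preceding argument then applies to the adjoint operators $t_\alpha(b)^*$. For $b$ near $w$ they are conjugate, by an operator close to the identity, to an oriented $\vee$-system on $\A$ with weights $b$. By Proposition~\ref{unique} this system is $(t_\alpha(b))$. Hence the operators $t_\alpha(b)$ are self-adjoint for a bilinear form close to the canonical one. By Schur's lemma this form is symmetric or skew-symmetric, so it is symmetric. The existence of a non-zero symmetric form with this property is a Zariski closed condition on $b$, so it holds on all of $\mathfrak w$. For a simple system such a form is non-degenerate.
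\end{proof}

The real points are Zariski dense in $\mathfrak w$, so Propositions~\ref{hermitian} and~\ref{family} complete the proof of Theorem~\ref{main2}. We can now prove Theorem~\ref{main}(1).

\begin{theorem}\label{real}
The arrangement of an irreducible $\vee$-system with $N\ge3$ is defined over a totally real number field.
\end{theorem}

\begin{proof}
The system is admissible by Proposition~\ref{zero}. Choose a generic real $b\in\mathfrak w$ in Proposition~\ref{family}. The operators $t_\alpha(b)$ have kernels $\Pi_\alpha$. They are self-adjoint for a non-degenerate symmetric form $G$ and, by Proposition~\ref{hermitian}, for a non-degenerate Hermitian form $h$. Define an antilinear bijection $J$ of $V$ by $h(x,y)=G(x,Jy)$. It commutes with all $t_\alpha(b)$, so $J^2=c\Id$ for some $c\in\C$. Since $J$ preserves the image of $t_\alpha(b)$, we have $Ja_\alpha(b)=\nu a_\alpha(b)$ for some $\nu\ne0$, and $c=|\nu|^2>0$. After rescaling, $J$ is a real structure on $V$ which preserves every hyperplane $\Pi_\alpha$.

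Now write the covectors of $\A$ in a basis contained in $\A$. The bipartite graph of the non-zero coefficients of the non-basis covectors is connected, since $\A$ is irreducible. Rescale the covectors so that the coefficients along a fixed spanning tree are equal to $1$. The remaining coefficients depend only on the linear equivalence class of the labelled arrangement, so they are real. Every field automorphism of $\C$ takes $\A$ to an irreducible $\vee$-system. Hence all the images of these coefficients under such automorphisms are real. This means that they are totally real algebraic numbers.
\end{proof}

\section{Simpliciality}\label{sec:simplicial}

For $N=3$ we regard $\A$ as an arrangement of $n$ lines in $\mathbb P(V)$. Planes correspond to intersection points $p$, and we write $m_p$, $T_p$, $\lambda_p$ accordingly.

\begin{theorem}\label{melchior}
Every $\vee$-system in dimension three satisfies
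\begin{equation}\label{Mel}
\sum_p(m_p-3)=-3 .
\end{equation}
\end{theorem}

\begin{proof}
Let $S$ be the blow-up of $\mathbb P(V)$ at the points with $m_p\ge3$. Let $D\subset S$ consist of the strict transforms of the lines and of those exceptional curves $E_p$ for which $T_p\ne0$. Let $\widehat S\to S$ be the pullback of the bundle $V\setminus\{0\}\to\mathbb P(V)$. The $\C^\times$-invariant vector fields on $\widehat S$ which are tangent to the preimage of $D$ form a vector bundle $\mathcal T$ of rank three on $S$. Its quotient by the Euler field is $T_S(-\log D)$.

The form $\Omega$ is logarithmic on $\widehat S$, with residue $T_p$ over $E_p$. It therefore defines a map from $\mathcal T$ to the trivial bundle of self-adjoint operators. This map takes the Euler field to $\Id$.

We claim that the map is injective on every fibre. Let $\Omega(\theta)=0$. Since $\mathcal C_u(x)x=u$, the image of $\theta$ in $V$ is zero. Away from the exceptional curves it follows that $\theta$ is a combination of the logarithmic normal fields of at most two lines. These are mapped to linearly independent operators $t_\alpha$, so $\theta=0$.

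Near a point of $E_p$ write $x=(r,rz,x_3)$, where $p=(0:0:1)$. Then $\theta=\mu\,r\partial_r+\nu\tau$, with $\mu=0$ if $T_p=0$. Here $\tau=(z-z_\alpha)\partial_z$ if the point lies on the strict transform $z=z_\alpha$ of a line, and $\tau=\partial_z$ otherwise. Thus
\[
0=\Omega(\theta)=\sum_{\beta(p)=0}(\mu+\nu c_\beta)\,t_\beta,\qquad c_\beta=\tau(\log\beta),
\]
and the numbers $c_\beta$ are not all equal. By Proposition~\ref{zero} the following cases are exhaustive.

If $m_p=3$, then the operators $t_\beta$ are linearly independent, so $\mu=\nu=0$. If $T_p=0$, then $m_p=4$ and their only linear relation is $\sum t_\beta=0$, so $\nu=0$. Suppose that $\lambda_p\ne0$. On a strict transform we have $\mu T_p+\nu t_\alpha=0$, where the two operators have ranks two and one. At the other points we apply $\Omega(\theta)$ to $(1,z,0)$ and get $T_p\bigl(\mu(1,z,0)+\nu(0,1,0)\bigr)=0$. In both cases $\mu=\nu=0$. This proves the claim.

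Let $\Sym_0$ be the five-dimensional space of traceless self-adjoint operators. By the claim, $T_S(-\log D)$ is the pullback of the tautological bundle $\mathcal U$ under a morphism from $S$ to
\[
F=\{P\in\operatorname{Gr}(2,\Sym_0)\colon[P,P]=0\}.
\]
This is the quintic del Pezzo threefold (see \cite{IM}). We recall the properties we need. The variety $F$ is cut out by the Pl\"ucker hyperplanes $\tr(\zeta[A,B])=0$, $\zeta\in\mathfrak{so}(V)$. These meet the Grassmannian transversally, because no $\zeta\ne0$ annihilates a two-dimensional subspace of the irreducible representation $\Sym_0$. By the Lefschetz hyperplane theorem and Poincar\'e duality, $H^4(F,\mathbb Q)$ is one-dimensional. For $\mathcal U^*$ the numbers $c_1^3=5$ and $c_1c_2=2$ are the degrees of $\operatorname{Gr}(2,5)$ and $\operatorname{Gr}(2,4)$. Hence
\begin{equation}\label{chern}
2c_1^2=5c_2
\end{equation}
for $\mathcal U$, and therefore for $T_S(-\log D)$.

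If $D$ contains all the exceptional curves, then
\[
c_1^2=(n-3)^2-\sum_p(m_p-2)^2,\qquad c_2=3-2n+\sum_p(m_p-1).
\]
Omitting a curve $E_p$ with $m_p=4$ decreases these numbers by $5$ and $2$ respectively, so it does not change $2c_1^2-5c_2$. Using $\sum_pm_p(m_p-1)=n(n-1)$ we find $2c_1^2-5c_2=3+\sum_p(m_p-3)$, which gives \eqref{Mel}.
\end{proof}

For a real line arrangement which is not a pencil, Euler's formula gives Melchior's identity
\[
\sum_p(m_p-3)+\sum_C(k_C-3)=-3,
\]
where $k_C\ge3$ is the number of sides of a chamber $C$. So \eqref{Mel} holds exactly when the arrangement is simplicial. (For the description of such arrangements by \eqref{chern}, see \cite{EFU}.) Together with Theorem~\ref{real} this proves Theorem~\ref{main}(3) for $N=3$.

\begin{remark}
The non-degeneracy of the canonical form cannot be dropped. The ten covectors $e_j\pm e_k$, $i(e_1\pm e_2\pm e_3)$ considered in \cite{FV3} satisfy \eqref{vee} for the standard metric, with $T=0$. They give $15$ double and $10$ triple points, so \eqref{Mel} fails.
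\end{remark}

Let now $N$ be arbitrary. A \emph{subsystem} $\B$ is the intersection of $\A$ with a subspace. Let $U_\B$ be the span of the vectors $\beta^\vee$, $\beta\in\B$, and put $T_\B=\sum_{\beta\in\B}t_\beta$. The subsystem is \emph{isotropic} if its own canonical form is degenerate on $U_\B$ \cite{FV2}. Equivalently, $T_\B$ is not invertible on $U_\B$.

\begin{corollary}
If an irreducible $\vee$-system with $N\ge3$ has no isotropic subsystems, then its arrangement is simplicial.
\end{corollary}

\begin{proof}
As $T_\B$ vanishes on $U_\B^\perp$, all the spaces $U_\B$ are non-degenerate. For subsystems $\B\subset\B'$ put $L=U_{\B'}\cap U_\B^\perp$. The operator $T_{\B'}$ commutes with $t_\beta$ for $\beta\in\B'$, so it preserves $L$, and it is invertible there.

By \cite[Sections 5 and 6]{AF}, the covectors $\alpha|_L$, $\alpha\in\B'\setminus\B$, together with the orthogonal projections of the vectors $\alpha^\vee$ to $L$, form an oriented $\vee$-system after collinear covectors are merged. No hyperplane disappears in this process. Indeed, a hyperplane in $L$ corresponds to a subsystem $\B''\supset\B$ of rank one higher, and its weight is the non-zero eigenvalue of $T_{\B''}$ on the line $U_{\B''}\cap U_\B^\perp$. The operators of this system are self-adjoint, and their sum $T_{\B'}|_L$ is invertible and commutes with them. Dividing them by this sum, we obtain the operators of a $\vee$-system in $L$.

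Thus every restriction of a localization of the arrangement is the arrangement of a $\vee$-system. These arrangements are real by Theorem~\ref{real}, and those of rank three are simplicial by Theorem~\ref{melchior}. For those of rank at least four we use induction. A chamber is a cone over a polytope of dimension at least three, all of whose facets and vertex figures are simplices. Such a polytope is a simplex.
\end{proof}

\section{Finiteness in dimension three}

We use the following theorem of Panov and Tahar \cite[Theorem 1.5]{PT}, which builds on the work of Green and Tao \cite{GT}. Fix $K>0$ and consider simplicial arrangements of $n$ lines with at most $Kn$ double points. With finitely many exceptions, each of their combinatorial types is either a near-pencil or \emph{regular}. A regular arrangement consists of the $k$ sides and $k$ symmetry axes of a regular $k$-gon, possibly together with the line at infinity when $k$ is even.

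\begin{lemma}\label{double}
A three-dimensional $\vee$-system with $n$ covectors has at most $3n-3$ double points.
\end{lemma}

\begin{proof}
Let $d_\alpha$ be the number of double points on the line $\alpha$. The other lines through these points all pass through the point $\alpha^\vee$, and the points $\alpha^\vee$ are distinct. By \eqref{Mel},
\[
2n_2=\sum_\alpha d_\alpha\le3n+\sum_{m_p\ge3}(m_p-3)=3n+n_2-3 .\qedhere
\]
\end{proof}

\begin{lemma}\label{regular}
No $\vee$-system has the combinatorial type of a regular arrangement with $k>10$.
\end{lemma}

\begin{proof}
Let $\ell_\gamma$ be the number of points with $m_p\ge3$ on the line $\gamma$, and write $\beta\sim\gamma$ if the two lines meet at a double point. Summing \eqref{vee} over the planes containing $\gamma$ gives $\sum_{\pi\ni\gamma}(\lambda_{\gamma,\pi}-w_\gamma)=1-w_\gamma$. Since $\sum w_\alpha=3$, this becomes
\begin{equation}\label{weights}
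(\ell_\gamma-1)w_\gamma+\sum_{\beta\sim\gamma}w_\beta=1,
\end{equation}
which is the same linear system as in the Euclidean case \cite{BPV}.

In a regular arrangement a side has $\ell_\gamma=k-1$ and one double point, at which it meets an axis. An axis bisecting $j\le2$ sides has $\ell_\gamma=1+(k-j)/2$. It has $j$ double points on sides and at most one at infinity. The line at infinity has $\ell_\gamma=k/2$ and $k/2$ double points, all on axes. So \eqref{weights} is solved by the weights $1/k$ for the sides, $2/k$ for the axes, and $0$ for the line at infinity.

This solution is unique, because the matrix of \eqref{weights} is positive definite for $k>10$. To see this, bound the off-diagonal terms of its quadratic form by $2|xy|\le x^2+y^2$ for a side and an axis, and by $2|xy|\le x^2/2+2y^2$ for the line at infinity and an axis. The remaining diagonal coefficients are at least $k-3$, $k/2-5$ and $k/4-1$.

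Take a triple point formed by sides $\alpha,\beta$ and an axis $\gamma$. Here $\lambda_p=2/k$, and \eqref{vee} gives
\[
(\alpha,\beta)^2+(\alpha,\gamma)^2=(\alpha,\beta)^2+(\beta,\gamma)^2=k^{-2},\qquad(\alpha,\gamma)^2+(\beta,\gamma)^2=0,
\]
where $(\alpha,\beta)=\alpha(\beta^\vee)$. Hence $\gamma$ is orthogonal to $\alpha$ and $\beta$. It lies in their span, so $w_\gamma=0$, which is a contradiction.
\end{proof}

\begin{theorem}
Up to linear equivalence, only finitely many arrangements carry an irreducible complex $\vee$-system in dimension three.
\end{theorem}

\begin{proof}
These arrangements are real and simplicial, and they are not near-pencils by irreducibility. By Lemmas~\ref{double} and~\ref{regular} and the theorem of Panov and Tahar, they have finitely many combinatorial types. For each type the scheme $\mathcal R$ has finitely many irreducible components, and hence finitely many open orbits. The statement follows from Theorem~\ref{rigid}.
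\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Examples}

We conclude with two families which illustrate Proposition~\ref{family}.

\begin{example}
On the four-dimensional space $x_1+x_2+x_3=y_1+y_2+y_3=0$ consider the fifteen covectors
\[
x_i+y_j,\qquad\sqrt{\frac{2q-p}{3p}}\,(x_i-x_j),\qquad\sqrt{\frac{2p-q}{3q}}\,(y_i-y_j),
\]
where $i<j$ in the last two groups and $pq(p+q)\ne0$. Zero covectors are omitted. Up to a common factor, the canonical form gives $(x_i,x_i)=p$, $(y_i,y_i)=q$ and $(x_i,y_j)=0$.

All the planes with two covectors are spanned by orthogonal pairs. The planes spanned by the $x_i-x_j$, by the $y_i-y_j$, and by triples such as $x_1+y_1$, $x_2+y_2$, $x_3+y_3$ are of type $A_2$. In the plane of $x_1+y_1$, $x_2+y_1$ and $x_1-x_2$, the operator $T_\pi$ has the eigenvalue $2q+p/2$ on both the sum and the difference of the first two covectors. The remaining planes are obtained from this one by symmetry. So we have a $\vee$-system.

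Up to a common factor its weights are $p+q$, $2q-p$ and $2p-q$. They need not be real, while the arrangement is real and does not depend on generic $p,q$. For $p=q$ this is the Coxeter restriction $(E_6,A_2)$. The deformation is not among the families listed in \cite{FV3}.
\end{example}

\begin{example}
Let the complex reflection group $G_4$ act on the Hermitian space $\C^2$, with unit roots $r_1,\dots,r_4$. Let $O$ be the orbit of a unit vector lying on a mirror. It consists of eight vectors, and $|\langle u,r_j\rangle|^2\in\{0,2/3\}$ for $u\in O$. On $\C^2\oplus\C$ with coordinates $(x,z)$ define $\Phi$ by
\[
\langle x,u\rangle+z\mapsto(u,s),\qquad\langle x,r_j\rangle\mapsto((3s-1)r_j,0),\qquad z\mapsto(0,2-2s),
\]
where $u\in O$ and $s\in\C$.

Two vectors of $O$ are either opposite or related by a reflection. So the multiple planes are of three kinds. Eight planes contain a root and the three covectors permuted by its reflection, and they have $\lambda_\pi=3s+1$. Four planes contain $z$ and $z\pm\langle x,u\rangle$, and they have $\lambda_\pi=2$. The plane of the roots has $\lambda_\pi=6s-2$. In each of them both conditions \eqref{vee} follow by summing the operators $t_\beta$, and in the other planes the operators commute. Hence this is an oriented $\vee$-system with thirteen covectors for $s\ne1,\frac13$, and $T=(6s+2)\Id$.

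For real $s\ne0$ the invariant Hermitian form is $|x|^2+s^{-1}|z|^2$, which is indefinite when $s<0$. The arrangement contains the mirrors of $G_4$, so it is not real. Thus the symmetric form is essential in Theorem~\ref{real}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AF} M. Alkadhem, M. Feigin, \emph{Oriented V-systems}, arXiv:2611.08326.

\bibitem{dBP} M. de Borbon, D. Panov, \emph{Polyhedral K\"ahler metrics on $\mathbb{CP}^n$}, arXiv:2510.17447.

\bibitem{BPV} M. de Borbon, D. Panov, A. P. Veselov, \emph{Euclidean $\vee$-systems and real PK arrangements}, arXiv:2607.04859.

\bibitem{CV} O. A. Chalykh, A. P. Veselov, \emph{Locus configurations and $\vee$-systems}, Phys. Lett. A 285 (2001), 339--349.

\bibitem{CHL} W. Couwenberg, G. Heckman, E. Looijenga, \emph{Geometric structures on the complement of a projective arrangement}, Publ. Math. IH\'ES 101 (2005), 69--161.

\bibitem{Del} P. Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. 17 (1972), 273--302.

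\bibitem{Dub} B. Dubrovin, \emph{On almost duality for Frobenius manifolds}, Amer. Math. Soc. Transl. (2) 212 (2004), 75--132.

\bibitem{ESV} H. Esnault, V. Schechtman, E. Viehweg, \emph{Cohomology of local systems on the complement of hyperplanes}, Invent. Math. 109 (1992), 557--561; erratum, 112 (1993), 447.

\bibitem{EFU} S. Eterovi\'c, F. Figueroa, G. Urz\'ua, \emph{On the geography of line arrangements}, Adv. Geom. 22 (2022), 269--276.

\bibitem{FV1} M. V. Feigin, A. P. Veselov, \emph{Logarithmic Frobenius structures and Coxeter discriminants}, Adv. Math. 212 (2007), 143--162.

\bibitem{FV2} M. V. Feigin, A. P. Veselov, \emph{On the geometry of $\vee$-systems}, Amer. Math. Soc. Transl. (2) 224 (2008), 111--123.

\bibitem{FV3} M. V. Feigin, A. P. Veselov, \emph{$\vee$-systems, holonomy Lie algebras and logarithmic vector fields}, Int. Math. Res. Not. 2018, 2070--2098.

\bibitem{GT} B. Green, T. Tao, \emph{On sets defining few ordinary lines}, Discrete Comput. Geom. 50 (2013), 409--468.

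\bibitem{Hain} R. Hain, \emph{On a generalization of Hilbert's 21st problem}, Ann. Sci. \'Ecole Norm. Sup. (4) 19 (1986), 609--627.

\bibitem{Hir} F. Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, in: Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983, 113--140.

\bibitem{IM} A. Iliev, L. Manivel, \emph{Severi varieties and their varieties of reductions}, J. Reine Angew. Math. 585 (2005), 93--139.

\bibitem{JZ} J. Jost, K. Zuo, \emph{Harmonic maps of infinite energy and rigidity results for representations of fundamental groups of quasiprojective varieties}, J. Differential Geom. 47 (1997), 469--503.

\bibitem{Koh} T. Kohno, \emph{On the holonomy Lie algebra and the nilpotent completion of the fundamental group of the complement of hypersurfaces}, Nagoya Math. J. 92 (1983), 21--37.

\bibitem{Moc} T. Mochizuki, \emph{Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules}, Parts 1 and 2, Mem. Amer. Math. Soc. 185 (2007), nos. 869 and 870.

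\bibitem{PT} D. Panov, G. Tahar, \emph{Simplicial arrangements with few double points}, arXiv:2409.01892.

\bibitem{Sab} C. Sabbah, \emph{Polarizable twistor $\mathcal D$-modules}, Ast\'erisque 300 (2005).

\bibitem{STV} V. Schechtman, H. Terao, A. Varchenko, \emph{Local systems over complements of hyperplanes and the Kac--Kazhdan conditions for singular vectors}, J. Pure Appl. Algebra 100 (1995), 93--102.

\bibitem{SV} V. Schreiber, A. P. Veselov, \emph{On deformation and classification of $\vee$-systems}, J. Nonlinear Math. Phys. 21 (2014), 543--583.

\bibitem{SeV} A. N. Sergeev, A. P. Veselov, \emph{Deformed quantum Calogero--Moser problems and Lie superalgebras}, Comm. Math. Phys. 245 (2004), 249--278.

\bibitem{Sim90} C. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990), 713--770.

\bibitem{Sim92} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992), 5--95.

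\bibitem{Tak} K. Takano, \emph{A reduction theorem for a linear Pfaffian system with regular singular points}, Arch. Math. 31 (1978), 310--316.

\bibitem{Ves} A. P. Veselov, \emph{Deformations of the root systems and new solutions to generalised WDVV equations}, Phys. Lett. A 261 (1999), 297--302.

\end{thebibliography}

\end{document}
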